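\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\E}{\mathbb E}
\newcommand{\PE}{\mathbb{PE}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{{\bm m}}
\newcommand{\jj}{{\bm j}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Incidence varieties over all stable curves]
{Incidence varieties in the projectivized $k$-th Hodge bundle over all stable curves}
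\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An incidence variety in the projectivized $k$-th Hodge bundle is the closure of the locus of $k$-differentials on smooth curves that vanish to given orders at the marked points. Gheorghita and Tarasca found a closed formula for its class over curves with rational tails, leaving out the maximal total order when $k\geq2$. We give a closed formula over the entire moduli space of stable curves, for every $k$ and all orders. It is a finite sum over acyclic weighted stable graphs, decorated by explicit Chern classes, and its coefficients are signed counts of level functions. We deduce a simpler formula for the strata of abelian differentials in $\Mb_{g,n}$, and a family of tautological relations.
\end{abstract}

\maketitle

\section{Introduction}

For $k\geq1$ and $g\geq2$, let $\E^k_{g,n}$ be the pull-back to $\Mb_{g,n}$ of the bundle of stable $k$-differentials on $\Mb_g$. When $k=1$ this is the usual Hodge bundle, and we also allow $g=1$. Let $\varphi\colon\PE^k_{g,n}\to\Mb_{g,n}$ be its projectivization and let $\eta:=c_1(\cO(-1))$. Given $n\geq1$ and $\m\in\mathbb Z^n_{\geq0}$, the \emph{incidence locus}
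\[
\HH^k_{g,\m}\subset\PE^k_{g,n}
\]
parametrizes smooth curves with a $k$-differential vanishing to order at least $m_i$ at the marked point $P_i$. We give it the scheme structure defined by these $|\m|=\sum m_i$ equations. This paper computes the class of its closure.

For $k=1$, Sauvaget \cite{Sau} determined this class by a recursion. Gheorghita and Tarasca \cite[Theorems 2 and 7.1]{GT} gave a closed graph formula for it over the moduli space of curves with rational tails, when $k=1$ or $|\m|<k(2g-2)$. They proved that the formula holds over all of $\Mb_{g,n}$ when $|\m|\leq k$.

When $|\m|=k(2g-2)$, the image of the incidence locus in $\Mb_{g,n}$ is a stratum of $k$-canonical divisors. Its class can be computed recursively from Pixton's formula by the star graph identity, conjectured in \cite{FP,Sch} and proved in \cite{HS,BHPSS}. For $k=1$, an expression through Witten's $r$-spin class was proposed in \cite[Appendix]{PPZ}. Chiodo and Holmes \cite{CH}, proving a conjecture from \cite{CGHMS}, computed the products of the powers of $\eta$ with the twisted double ramification cycle. That cycle is a virtual class, with contributions from outside the closure of the stratum.

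We give a closed formula for $[\ov\HH^k_{g,\m}]$ in the Chow ring of $\PE^k_{g,n}$, with no restriction on the curves, on $k$, or on $\m$ (Theorems \ref{thm:1} and \ref{thm:2}).

We work over $\mathbb C$, with rational Chow groups. Let $r$ be the rank of $\E^k_{g,n}$, and let $\cQ:=\E^k_{g,n}/\cO(-1)$, so that $c(\cQ)=c(\E^k_{g,n})/(1+\eta)$. The bases $(-\eta)^u$ and $c_{r-1-u}(\cQ)$ are dual with respect to $\varphi_*$. Hence every class $\gamma$ on $\PE^k_{g,n}$ satisfies
\begin{equation}\label{eq:dual}
\gamma=\sum_{u=0}^{r-1}\varphi_*\big((-\eta)^u\gamma\big)\cdot c_{r-1-u}(\cQ).
\end{equation}
Our formula is written in this form.

\subsection{Weighted graphs}
A \emph{weighted graph} is a stable graph $\Gamma$ of genus $g$ with $n$ legs, together with an orientation of its edges without oriented cycles and a weight $w(e)\in\mathbb Z_{>0}$ on each edge. In particular, $\Gamma$ has no loops. We picture the edges as pointing downward. Let $V$ be the set of vertices, $w(\Gamma):=\prod_ew(e)$, and $\xi_\Gamma\colon\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$ the gluing map.

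Set $a_h:=w(e)$ on the upper half of an edge $e$, $a_h:=-w(e)$ on its lower half, and $a_h:=m_i+k$ on the $i$-th leg. On the universal curve $\pi$ over $\Mb_{g_v,n_v}$, consider
\[
\cL_v:=\omega_{\log}^{\otimes k}\Big(-\sum_{h\text{ at }v}a_hP_h\Big),
\]
and put
\[
d_v:=\deg\cL_v,\qquad\chi_v:=d_v+1-g_v,\qquad\theta_{v,j}:=c_j(-R\pi_*\cL_v).
\]
The degrees $d_v$ may have either sign. The classes $\theta_{v,j}$ are tautological, and are given explicitly by Grothendieck--Riemann--Roch \cite{Chi}. For $k=1$, one has
\[
\sum_j\theta_{v,j}=(1-\lambda_1+\lambda_2-\cdots)\prod_{a_h>0}\prod_{i=1}^{a_h-1}(1+i\psi_h)\prod_{a_h<0}\prod_{i=1}^{-a_h}(1-i\psi_h)^{-1}.
\]

\subsection{Decorations and level functions}
A \emph{decoration} of $\Gamma$ is a vector $\jj\in\mathbb Z_{\geq0}^V$. The \emph{charge} of a vertex is $q(v):=\chi_v+j_v$, and the charge $q(U)$ of a set of vertices is the sum of their charges. Define
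\begin{equation}\label{eq:class}
[\Gamma,\jj]:=\frac{w(\Gamma)}{|\Aut\Gamma|}\,\xi_{\Gamma*}\prod_{v\in V}\theta_{v,j_v}.
\end{equation}
Sums are taken over isomorphism classes of $\Gamma$, and over all additional data on a fixed representative.

A \emph{level function} is a surjection $\ell\colon V\to\{0,\dots,L\}$ that strictly increases along every edge. Level $0$ is the top level. We write
\[
U_i:=\{v:\ell(v)<i\},\qquad\Lambda_i:=\{v:\ell(v)\geq i\}.
\]
Let $b_0(U)$ be the number of connected components of the subgraph spanned by $U$.

\subsection{The graph formula for abelian differentials}
Let $k=1$. Define
\begin{equation}\label{eq:c}
c_{\Gamma,\jj}:=\sum_\ell(-1)^L,
\end{equation}
where the sum is over the level functions such that $q(\Lambda_i)<b_0(U_i)$ for $1\leq i\leq L$.

\begin{defi}\label{def:1}
For $u\geq0$, define
\[
\mathsf P_{g,\m}(u):=\sum_{(\Gamma,\jj):\ q(V)=u}c_{\Gamma,\jj}\,[\Gamma,\jj],
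\qquad\text{and let}\qquad
\mathsf F^1_{g,\m}:=\sum_{u=0}^{g-1}\mathsf P_{g,\m}(u)\,c_{g-1-u}(\cQ).
\]
\end{defi}

The sum is finite. Indeed, an upper bound on $q(\Lambda_i)$ bounds the weights of the edges entering $\Lambda_i$, and every edge enters some $\Lambda_i$.

\begin{thm}\label{thm:1}
For all $g\geq1$ and all $\m$, one has
\[
\big[\ov\HH^1_{g,\m}\big]=\mathsf F^1_{g,\m}\qquad\text{in }A^{|\m|}\big(\PE^1_{g,n}\big).
\]
\end{thm}

\subsection{The graph formula for $k$-differentials}\label{ss:k}
For general $k$, a second kind of vertex is needed. A set of \emph{outer vertices} of $\Gamma$ is a subset $O\subsetneq V$ such that each $v\in O$ has $d_v=0$ and $a_h\in k\mathbb Z_{>0}$ for all $h$ at $v$. At an outer vertex, put $\m_v:=(a_h/k-1)_h$, and redefine the charge and the decoration as
\[
q(v):=j_v,\qquad\theta_{v,j}:=k^{j-1}\,\mathsf P_{g_v,\m_v}(j).
\]
With this change, \eqref{eq:class} defines a class $[\Gamma,O,\jj]$. Its coefficient is
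\[
c_{\Gamma,O,\jj}:=\sum_{(\ell,O')}(-1)^{L+|O\setminus O'|},
\]
where $\ell$ runs over the level functions of the subgraph spanned by $V\setminus O$, and $O'$ over the subsets of $O$, subject to $q(V\setminus O)>|O'|$ and
\[
q(\Lambda_i)\leq\#\{v\in O':\text{all neighbors of $v$ lie in }\Lambda_i\}\qquad\text{for }1\leq i\leq L.
\]
Call $\m$ \emph{exceptional} if $|\m|=k(2g-2)$ and $k$ divides every $m_i$.

\begin{defi}\label{def:2}
For $k\geq1$ and $u\geq0$, define the finite sum
\[
\mathsf T^k_{g,\m}(u):=\sum_{(\Gamma,O,\jj):\ q(V)=u+1}c_{\Gamma,O,\jj}\,[\Gamma,O,\jj].
\]
For $k\geq2$, let
\[
\mathsf F^k_{g,\m}:=\sum_{u=0}^{r-1}\Big(\mathsf T^k_{g,\m}(u)-k^u\,\mathsf T^1_{g,\m/k}(u)\Big)\,c_{r-1-u}(\cQ),
\]
where the term $\mathsf T^1_{g,\m/k}$ is present only if $\m$ is exceptional.
\end{defi}

\begin{thm}\label{thm:2}
For all $k\geq2$, $g\geq2$ and $\m$, one has
\[
\sum_X\operatorname{mult}(X)\,\big[\ov X\big]=\mathsf F^k_{g,\m}\qquad\text{in }A^{|\m|}\big(\PE^k_{g,n}\big),
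\]
where $X$ runs over the components of $\HH^k_{g,\m}$ of codimension $|\m|$, and $\operatorname{mult}(X)$ is the multiplicity of $\HH^k_{g,\m}$ along $X$. If $|\m|=k(2g-2)-1$ and $X$ consists of $k$-th powers vanishing to order $m_i+1$ at $P_i$, then $\operatorname{mult}(X)=1+(m_i+1)/k$. In all other cases $\operatorname{mult}(X)=1$.
\end{thm}

Components of codimension other than $|\m|$ occur only for exceptional $\m$. These components, and also the multiple ones, form the image of a locus $\HH^1_{g,\m'}$ under the $k$-th power map. By Theorem \ref{thm:1} and \eqref{eq:dual}, the closure of that image has class $\sum_uk^u\mathsf P_{g,\m'}(u)\,c_{r-1-u}(\cQ)$. So the two theorems also give the class of the reduced incidence variety, in each dimension.

\subsection{Strata and tautological relations}
For $u=0$, the signed count \eqref{eq:c} can be evaluated. Call $U\subseteq V$ an \emph{upper set} if no edge enters it.

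\begin{cor}\label{cor:1}
One has
\[
\varphi_*\big[\ov\HH^1_{g,\m}\big]=\sum(-1)^{|V|-1}\,[\Gamma,\jj],
\]
where the sum is over the decorated weighted graphs with $q(V)=0$ and $q(U)\geq0$ for every upper set $U$. For $|\m|=2g-2$, this is the class of the closure in $\Mb_{g,n}$ of the stratum of canonical divisors of type $\m$.
\end{cor}

When the incidence locus is empty, the theorems give relations. For $k=1$ and $\m=(1,\dots,1)$, relations of this kind were obtained over curves with rational tails in \cite[Corollary 1]{GT}.

\begin{cor}
For all $k\geq1$ and $|\m|>k(2g-2)$, one has $\mathsf F^k_{g,\m}=0$ in the tautological ring of $\PE^k_{g,n}$.
\end{cor}

\subsection{Structure of the paper}
In \S\ref{sec:rec} we establish one recursion in two settings: abelian differentials with residue conditions, and sections of a varying line bundle over the Jacobian. It is a variant of the recursion in \cite{Sau}, with extra divisor classes that record the levels of the marked points. In \S\ref{sec:solve} we solve it, which proves Theorem \ref{thm:1}. In \S\ref{sec:star} we compare the classes coming from the Jacobian with the incidence varieties, by extending the star graph identity of \cite{FP,Sch,HS} to powers of $\eta$ and to unmarked zeros. Theorem \ref{thm:2} and Corollary \ref{cor:1} are proved in \S\ref{sec:proof}. Examples and checks are in \S\ref{sec:ex}.

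\section{Recursive identities for incidence loci}\label{sec:rec}

Here we enlarge the collection of incidence loci until it is closed under passing to the levels of a boundary divisor. We then prove the recursion, Theorem \ref{thm:rec}.

\subsection{Types}
A \emph{type} $\tau$ is a finite non-empty set of vertices $v$, each with a genus $g_v$ and $n_v\geq1$ legs such that $2g_v-2+n_v>0$, together with an integer $a_h$ on each leg. It defines a space $\Mb_\tau=\prod_v\Mb_{g_v,n_v}$ of possibly disconnected curves, and a line bundle $\cL$ that restricts to $\cL_v$ on the component $v$. Put
\[
N(\tau):=\sum_v(2g_v-2+n_v),\qquad d:=\sum_vd_v,\qquad\bm d!:=\prod_vd_v!\,.
\]
We write $\tau+h$ for the type obtained by increasing $a_h$ by one. The pair $(g,\m)$ is regarded as the type with one vertex and $a_i=m_i+k$.

A weighted graph of type $\tau$ consists of a weighted graph for each vertex of $\tau$. A \emph{two-level graph} $\Delta$ is a weighted graph with a level function such that $L=1$. Its levels are types $\Delta^\top$ and $\Delta^\bot$, and both have smaller $N$ than $\tau$.

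A \emph{grouping} of $\tau$ is a partition $\cR$ of the legs with $a_h<0$ into blocks.

\subsection{Level classes}\label{ss:level}
Let $\cJ_\tau\to\Mb_\tau$ be the smooth group space of line bundles of multidegree zero, trivialized at all marked points. Let $\cP$ be the universal bundle and $0$ the zero section.

A \emph{family of sections} is an irreducible family $X^\circ$ of smooth curves of type $\tau$, with points of $\cJ_\tau$, and with meromorphic sections $\mu$ of $\omega_{\log}^{\otimes k}\otimes\cP$. The sections are non-zero on each component and are given up to one common scalar. If $X^\circ$ lies over the zero section, they are $k$-differentials.

A \emph{good model} of $X^\circ$ is a normal stack $X$, proper over $\cJ_\tau$ and generically finite over $X^\circ$, with the following property. Near each point of $X$, there are rational functions $\varrho_v$, one for each irreducible component $v$ of the curve, such that $\mu/\varrho_v$ is regular and non-zero at the generic point of $v$, and the $\varrho_v$ are totally ordered by divisibility. Good models exist: flatten the closures of the zero and polar divisors of $\mu$, and then blow up to order the $\varrho_v$.

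Divisibility arranges the vertices of the dual graph in levels $0,\dots,L$, where the functions $\varrho_v$ on level $0$ divide all the others. Locally, level $i$ has a line bundle $\cO_i$ generated by $\mu/\varrho_v$. These form a chain $\cO_0\to\cO_1\to\cdots\to\cO_L$ whose maps vanish along boundary divisors. We attach to level $i$ the variable $x_i=-c_1(\cO_i)$.

A \emph{level class} assigns a polynomial in $x_0,\dots,x_L$ to each stable graph arranged in levels. Here edges within a level are allowed. The assignment must be unchanged by contracting such an edge, and merging two consecutive levels must correspond to identifying their variables. The class $x_0$ is defined globally, and the differences $x_{i-1}-x_i$ are boundary divisors. So a level class is a polynomial in $x_0$ whose coefficients are piecewise polynomials, and it defines an operational Chow class on $X$ \cite{MPS,MR}. Examples are the variable $x_\top$ of the top level, the variable $x_\bot$ of the bottom level, and the variable $x_J$ of the highest level that carries a leg from a given non-empty set $J$. We write $x_h$ for $x_{\{h\}}$.

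For a level class $f$, or a series of level classes in a variable $t^{-1}$, let
\[
\langle f\rangle_{X^\circ}
\]
be the push-forward of $f\cap[X]$ to $\cJ_\tau$, divided by the degree of $X$ over $X^\circ$. For families of $k$-differentials we push forward to $\Mb_\tau$ instead. The result does not depend on the good model, and we extend it linearly to cycles.

If $\mu$ is a holomorphic $k$-differential on a connected curve, then $\cO_0$ is a line subbundle of $\pi_*\omega_{\log}^{\otimes k}$, contained in the subbundle $\E^k_{g,n}$. Hence $X$ maps to $\PE^k_{g,n}$, with $x_\top=-\eta$, and
\begin{equation}\label{eq:segre}
\Big\langle\frac1{t-x_\top}\Big\rangle_{X^\circ}=\sum_{u\geq0}\varphi_*\big((-\eta)^u\,[\ov{X^\circ}]\big)\,t^{-u-1}.
\end{equation}

Let $S\subset X$ be closed and irreducible. At its generic point, the normalized components on each level, with the restrictions of $\mu/\varrho_v$, form a family of sections. We call the tuple of these the \emph{leading data} of $S$. A normal alteration of $S$ maps to a product of good models of these families. The line bundles $\cO_i$ pulled back from $X$ agree with those pulled back from the factors, since both are determined by the orders of vanishing of the same sections. The projection formula therefore gives the following principle.
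\begin{itemize}
\item[(P)] If $f$ restricts on $S$ to a polynomial in level classes of the separate levels, then the push-forward of $f\cap[S]$ can be computed on the cycle swept out by the leading data. In particular, it vanishes if the leading data vary in a family of dimension less than $\dim S$.
\end{itemize}
All the level classes that we use restrict in this way.

To construct good models, we label the unmarked zeros of $\mu$ as \emph{auxiliary points}. A component of the resulting curve is \emph{contracted} if it disappears when the auxiliary points are forgotten, and \emph{stable} otherwise. Level classes refer only to the stable components.

Below, $f$ denotes a monomial in the classes $x_J$.

\subsection{The abelian case}\label{ss:ab}
Let $k=1$, and let $\tau$ be a type with all $a_h\neq0$, equipped with a grouping $\cR$. Let $X_\tau$ be the space of abelian differentials on smooth curves, up to a common scalar, with order $a_h-1$ at $P_h$, with simple zeros elsewhere, and with residues summing to zero on each block. It is empty if some $d_v<0$. Define
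\[
\mathsf H_\tau(f):=\Big\langle\frac f{t-x_\top}\Big\rangle_{X_\tau}.
\]

Given a graph of type $\tau$, add an extra vertex for each block of $\cR$, and attach the legs of the block to it. For $U\subseteq V$, let $b(U)$ be the number of connected components of the graph spanned by $U$ and all the extra vertices. Put $\rho(\tau):=b(V)-b(\varnothing)$, which depends only on $\tau$ and $\cR$.

A two-level graph $\Delta$ induces groupings on its levels. The blocks of $\Delta^\top$ are the non-empty intersections of the blocks of $\cR$ with the top level. Each component counted by $b(U_1)$ gives a block of $\Delta^\bot$, namely the set of bottom half-edges and legs attached to it, if this set is non-empty. These groupings express the global residue condition.

The multi-scale compactification $\Xi_\tau$ of \cite{BCGGM2}, \cite[\S4]{CMZ1} is a smooth good model of $X_\tau$, of degree $\bm d!$. A boundary divisor of $\Xi_\tau$ either has a single level, or is given by a two-level graph $\Delta$ with auxiliary points. Let $D_\Delta$ be such a divisor, with local equation $y$, and let $M_\Delta$ be the least common multiple of the weights. We use the following facts from \cite[\S4]{CMZ1}. Up to units, the node $e$ has smoothing parameter $y^{M_\Delta/w(e)}$, and the bottom level is scaled by $y^{M_\Delta}$. Moreover, $D_\Delta$ is in finite correspondence with the product of the spaces of its two levels, with ratio of degrees
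\begin{equation}\label{eq:deg}
\frac{w(\Delta)}{M_\Delta\,|\Aut\Delta|}.
\end{equation}

\subsection{The Jacobian case}\label{ss:jac}
Let $k\geq1$ and let $\tau$ be any type. In this case we set $b:=0$ and $\rho:=0$. If some $d_v<0$, put $\mathsf H_\tau:=0$. Otherwise, let $W_\tau$ be the family of all regular sections of $\cL\otimes\cP$ on smooth curves that are non-zero on each component. It is a torus torsor over a product of relative symmetric powers, so it is smooth and irreducible. Define
\[
\mathsf H_\tau(f):=0^!\Big\langle\frac f{t-x_\top}\Big\rangle_{W_\tau}.
\]

We describe a good model. Add the auxiliary points, with $a_h=k+1$, and let $\cL'$ be the resulting line bundle of degree zero. By \cite{Hol}, \cite[\S4]{MW}, there is a birational, logarithmically \'etale stack $\mathrm{Div}$ over $\prod_v\Mb_{g_v,n_v+d_v}$ with the following properties. Its cones parametrize metric graphs with a piecewise linear function $\alpha$, with integer slopes, such that $\cL'(\alpha)$ has multidegree zero. The map from $\mathrm{Div}$ to the Jacobian of multidegree zero given by $\cL'(\alpha)^{-1}$ is proper.

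Pull $\mathrm{Div}$ back to $\cJ_\tau$, and add a trivialization $\mu$ of $\cL'(\alpha)\otimes\cP$ up to a common scalar. This gives a torus torsor. We compactify it along the fibers by taking $\alpha$ modulo one common constant, and subdividing the resulting cones according to the order of the values of $\alpha$ on the stable vertices. We obtain a toroidal stack $\widetilde B_\tau$, proper over $\cJ_\tau$. It is a good model of $W_\tau$ of degree $\bm d!$, in which $\varrho_v$ is the monomial corresponding to $-\alpha(v)$. The order of $\mu/\varrho_v$ at a half-edge, as a section of $\omega_{\log}^{\otimes k}\otimes\cP$, is minus the outgoing slope of $\alpha$.

Consider a chain of contracted vertices that replaces an edge. At each of its vertices, the slope of $\alpha$ increases by the number of auxiliary points attached there, directly or through trees. Thus $\alpha$ is convex along the chain, and its slopes are distinct. Once the values of $\alpha$ on the stable vertices are fixed, one free edge length therefore remains for each contracted vertex, and one for each horizontal edge between stable vertices. So the dimension of a cone with $L+1$ levels is
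\begin{equation}\label{eq:cone}
L+\#\{\text{contracted vertices}\}+\#\{\text{horizontal edges between stable vertices}\}.
\end{equation}

In particular, the boundary divisors with two levels are given by two-level graphs $\Delta$ without contracted vertices. The primitive vector on the corresponding ray has edge lengths $M_\Delta/w(e)$, so the bottom level is scaled by $y^{M_\Delta}$, as before. Gluing the trivializations at the nodes gives a smooth surjection
\[
\cJ_{\Delta^\top}\times\cJ_{\Delta^\bot}\longrightarrow\xi_\Delta^*\cJ_\tau
\]
that preserves $\cP$ and the zero section. We may therefore compute $0^!$ after pulling $D_\Delta$ back along it. A general point of this pull-back consists of a point of $W_{\Delta^\top}\times W_{\Delta^\bot}$ with labeled zeros, and of smoothing directions $s_e$ such that $s_e^{w(e)}$ is the ratio of the leading coefficients at $e$. The $s_e$ are taken modulo the faithful action of the $M_\Delta$-th roots of unity. Hence \eqref{eq:deg} holds in this case too.

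\subsection{The recursion}
For a Laurent series in $t^{-1}$, write $[\,\cdot\,]_-$ for the part with negative powers of $t$, and $\Res$ for the coefficient of $t^{-1}$. On a two-level graph, a monomial $f$ factors as $f^\top f^\bot$. Namely, a factor $x_J$ goes to $f^\bot$ if $J$ lies on the bottom level; otherwise it goes to $f^\top$, with $J$ replaced by its part on the top level.

Call $\tau$ \emph{initial} if all $a_h\leq1$ in the abelian case, and if all $a_h\leq0$ in the Jacobian case. In the abelian case, call a vertex of an initial type \emph{null} if it has genus zero and no negative leg.

\begin{theorem}\label{thm:rec}
The following identities hold in both cases.
\begin{enumerate}
\item[(i)] For every leg $h$, with $a_h\geq1$ in the abelian case,
\[
\mathsf H_{\tau+h}(f)=\mathsf H_\tau(x_hf)+a_h\psi_h\,\mathsf H_\tau(f).
\]
\item[(ii)] Summing over the two-level graphs with $J$ on the bottom level,
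\[
\mathsf H_\tau(x_Jf)=\big[t\,\mathsf H_\tau(f)\big]_--\sum_\Delta\frac{w(\Delta)}{|\Aut\Delta|}\,\xi_{\Delta*}\Big(\mathsf H_{\Delta^\top}(f^\top)\otimes\Res\mathsf H_{\Delta^\bot}(f^\bot)\Big).
\]
\item[(iii)] Let $\tau$ be initial. If it has a null vertex, then $\mathsf H_\tau(1)=0$. Otherwise
\[
\mathsf H_\tau(1)=\Big[t^{-\rho(\tau)}\prod_v\sum_j\theta_{v,j}\,t^{-\chi_v-j}\Big]_-.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If some $d_v<0$, all terms in (i) and (ii) vanish. So assume that all $d_v\geq0$.

(i) Let $v$ be the component carrying $P_h$ after the auxiliary points are forgotten. The value at $P_h$ of $\mu/\varrho_v$, regarded as a section of $\cL\otimes\cP$, is a section of a line bundle of class $x_h+a_h\psi_h$. It vanishes where $P_h$ lies on a contracted tail.

In the Jacobian case, \eqref{eq:cone} shows that every component of this zero divisor lies generically over $W_\tau$. On $W_\tau$, the zero divisor is $W_{\tau+h}$ with its reduced structure. The identity follows from (P).

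In the abelian case, the tail is a single bottom vertex of a two-level graph. It has one pole, which has zero residue. Rescaling the differential on the tail, or moving its zeros, does not change the leading data. By (P), the divisor contributes only if the tail is the whole bottom level and carries exactly one auxiliary point. There are $d_v$ such divisors. Each is a simple zero of the section, and each has degree one over the marked stratum of type $\tau+h$, by \eqref{eq:deg}. Dividing by $\bm d!$ gives the identity.

(ii) We have
\[
\frac{x_J}{t-x_\top}=\Big[\frac t{t-x_\top}\Big]_--\frac{x_\top-x_J}{t-x_\top}.
\]
The class $x_\top-x_J$ is the sum of $M_\Delta[D_\Delta]$ over the two-level divisors with a stable vertex on top and with $J$ on the bottom level after stabilization. By \eqref{eq:deg} and (P), the divisors without contracted vertices give the stated sum. Here the ways of distributing the auxiliary points turn $1/\bm d!$ into the corresponding factors for the two levels.

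Contracted vertices occur only in the abelian case. If there is one, then some rational vertex has at most two special points besides auxiliary points. This vertex has at least two points with $a_h>0$. Indeed, if it has only one auxiliary point, then its two other orders $a_h$ are non-zero and sum to $-1$. We can vary the relative period between two such points, keeping the residues and all other vertices fixed. Both levels contain a stable vertex, so this moves the point of $D_\Delta$ without changing the leading data. By (P), the divisor does not contribute.

(iii) In the Jacobian case, $R^1\pi_*(\cL\otimes\cP)=0$, and $W_\tau$ is dense in the projectivization of the vector bundle $\mathbb V:=\pi_*(\cL\otimes\cP)$.

In the abelian case, $X_\tau$ is empty if there is a null vertex. Otherwise let $\mathbb V\subseteq\pi_*\cL$ be the subbundle defined by the residue conditions. A general element has the exact orders $a_h-1$. Its other zeros are simple, since a multiple zero can be split without changing the residues. So $X_\tau$ is dense in $\mathbb{PV}$. Moreover, $\mathbb V$ and $R\pi_*\cL$ differ in $K$-theory by trivial bundles.

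In both cases $\mathbb V$ has rank $\rho(\tau)+\sum_v\chi_v$, and $x_\top$ is the hyperplane class of $\mathbb{PV}$. Thus $\mathsf H_\tau(1)$ is the series of Segre classes in the statement.
\end{proof}

\section{Cycles from weighted graphs}\label{sec:solve}

Here we solve the recursion. The alternating sum over level functions is modeled on the expansion of a Birkhoff factorization, as in \cite{CK}. Graph sums with Chern classes of derived push-forwards also appear in the wall-crossing formulas of \cite{AP}.

Let $(\Gamma,\jj)$ be a decorated weighted graph of type $\tau$, with a level function $\ell$. Let $f(\Lambda)$ be the number of factors $x_J$ of $f$ such that all legs of $J$ are attached to $\Lambda$. Put
\[
\sigma_i:=q(\Lambda_i)+b(V)-b(U_i)-f(\Lambda_i)\qquad\text{for }0\leq i\leq L,
\]
and define
\[
\mathsf S_\tau(f):=\sum_{\substack{(\Gamma,\jj,\ell)\\ \sigma_0>0,\ \ \sigma_1,\dots,\sigma_L\leq0}}(-1)^L\,[\Gamma,\jj]\,t^{-\sigma_0}.
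\]

\begin{theorem}\label{thm:solve}
In both the abelian and the Jacobian case, $\mathsf H_\tau(f)=\mathsf S_\tau(f)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:rec} determines $\mathsf H$ by induction on $N(\tau)$. Indeed, given the smaller types, (ii) expresses each $\mathsf H_\tau(f)$ through $\mathsf H_\tau(1)$, and (i) then reduces to initial types. So it suffices to verify the three identities for $\mathsf S$.

(i) The restriction of $\cL_v$ to $P_h$ has class $a_h\psi_h$. Thus increasing $a_h$ lowers $\chi_v$ by one and replaces $\theta_{v,j}$ by $\theta_{v,j}+a_h\psi_h\theta_{v,j-1}$. Lowering $\chi_v$ has the same effect on the $\sigma_i$ as multiplying $f$ by $x_h$, so the first summand gives $\mathsf S_\tau(x_hf)$. After shifting $j_v$, the second gives $a_h\psi_h\mathsf S_\tau(f)$.

(ii) Compute the $\sigma_i$ with respect to $f$, and let $s$ be the index of the highest level meeting $J$. The terms of $\mathsf S_\tau(x_Jf)$ carry the power $t^{1-\sigma_0}$, and are those with
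\[
\sigma_0\geq2,\qquad\sigma_i\leq1\ \text{ for }1\leq i\leq s,\qquad\sigma_i\leq0\ \text{ for }i>s.
\]
The terms in which no $\sigma_i$ equals $1$ add up to $[t\,\mathsf S_\tau(f)]_-$.

For any other term, let $c$ be the largest index with $\sigma_c=1$. Contracting the edges inside $U_c$ and inside $\Lambda_c$ gives a two-level graph $\Delta$ with $J$ on the bottom level. By the definition of the induced groupings, the function $b$ of $\Delta^\top$ is $U\mapsto b(U)$, and that of $\Delta^\bot$ is $U\mapsto b(U_c\cup U)$, up to additive constants. Hence the graph on $\Lambda_c$ has the numbers $\sigma_c,\dots,\sigma_L$, and is a term of $\Res\mathsf S_{\Delta^\bot}(f^\bot)$. The graph on $U_c$ has the numbers $\sigma_0-1,\dots,\sigma_{c-1}-1$, and is a term of $\mathsf S_{\Delta^\top}(f^\top)$.

Gluing along $\Delta$ inverts this construction, compatibly with isomorphisms. The weights multiply, and $(-1)^L=-(-1)^{c-1}(-1)^{L-c}$. This gives (ii).

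(iii) Let $\tau$ be initial, and consider a term with $L\geq1$. Its lowest level is an initial type, and $\sigma_L$ is the rank of the corresponding bundle $\mathbb V$ plus the sum of the $j_v$ on that level. So $\sigma_L\leq0$ forces this level to consist of undecorated null vertices, which are isolated in $\Gamma$. Repeating the argument, the same holds for all of $\Lambda_1$, and $\Gamma$ has no edges.

If $\tau$ has no null vertex, only $L=0$ remains, which gives the stated formula. A null vertex contributes the factor $1$ inside the bracket in (iii). If all vertices are null, this bracket is zero. If some but not all are null, then summing over the ordered partitions of $\Lambda_1$ multiplies the bracket by $\sum_{\Lambda_1}(-1)^{|\Lambda_1|}=0$, where $\Lambda_1$ runs over all sets of null vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\tau=(g,\m)$ and $f=1$ in the abelian case. By splitting zeros, $X_\tau$ is dense in $\HH^1_{g,\m}$, which is generically reduced by \cite[Proposition 1.2]{Sch}. We have $\sigma_0=q(V)+1$, and $\sigma_i=q(\Lambda_i)+1-b_0(U_i)$ for $i\geq1$. Theorem \ref{thm:solve} and \eqref{eq:segre} give
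\begin{equation}\label{eq:P}
\varphi_*\Big((-\eta)^u\big[\ov\HH^1_{g,\m}\big]\Big)=\mathsf P_{g,\m}(u)\qquad\text{for all }u\geq0.
\end{equation}
Now apply \eqref{eq:dual}.
\end{proof}

\section{Star graphs}\label{sec:star}

Here we compare the classes of the Jacobian case with the closures of the incidence loci. The difference comes from nodal curves on which some top components carry $k$-th powers of holomorphic differentials. In contrast to \cite{FP,Sch,HS}, the center of a star may be disconnected.

\subsection{The star identity}
Let $\tau$ be a type with a grouping $\cR$. In this section, two vertices carrying legs of the same block are regarded as adjacent, and $b_0$ is computed accordingly. We call $\tau$ \emph{linked} if it is connected in this sense, and each leg has $a_h\geq k$ or $a_h<0$. A linked type without negative legs is of the form $(g,\m)$, and is \emph{exceptional} if $\m$ is. Throughout this section, $\tau$ is linked, and either $k\geq2$ or $d=0$.

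Consider the series of level classes
\[
\Phi:=\prod_{i=0}^L(t-x_i)^{b_0(U_i)-b_0(U_{i+1})},\qquad\Theta:=\Phi\prod_{R\in\cR}(t-x_R).
\]
Let $Z^\circ_\tau\subset W_\tau$ be the preimage of the zero section. For $\tau=(g,\m)$, it is the scheme $\HH^k_{g,\m}$. Its expected dimension is
\[
\mathrm{vd}:=N(\tau)+d-1.
\]
Let $[Z^\circ_\tau]$ be the part of its fundamental cycle of this dimension. Define
\[
\mathsf A_\tau:=\langle\Theta\rangle_{[Z^\circ_\tau]},\qquad\mathsf V_\tau:=0^!\langle\Theta\rangle_{W_\tau}.
\]
Both are zero if some $d_v<0$.

A \emph{star} is a weighted graph $\Delta$ with a set $O$ of outer vertices, as in \S\ref{ss:k}, such that every edge starts in $O$. We allow $O=\varnothing$. The other vertices form a linked type $\Delta^\bot$. Its grouping consists of $\cR$ and one new block for each $v\in O$, made of the lower halves of the edges at $v$. For any collection of classes $\mathsf X$ indexed by linked types, put
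\[
\Delta(\mathsf X):=\frac{w(\Delta)}{|\Aut\Delta|}\,\xi_{\Delta*}\Big(\mathsf X_{\Delta^\bot}\otimes\bigotimes_{v\in O}\sum_{j\geq0}k^{j-1}\mathsf P_{g_v,\m_v}(j)\,t^{-j-1}\Big).
\]

\begin{theorem}\label{thm:star}
If $\tau$ is not exceptional, then $\mathsf V_\tau=\sum_\Delta\Delta(\mathsf A)$, where the sum is over all stars.
\end{theorem}

\subsection{Tubes}
First we show that $\Phi$ can replace $1/(t-x_\top)$.

\begin{lemma}\label{lem:Phi}
Let $X^\circ$ be $W_\tau$ or, if $\cR=\varnothing$, a component of a stratum of holomorphic $k$-differentials, possibly with unmarked zeros. For every polynomial $f$ in the classes $x_R$ with $R\in\cR$, one has
\[
\langle f\,\Phi\rangle_{X^\circ}=\Big\langle\frac f{t-x_\top}\Big\rangle_{X^\circ}.
\]
\end{lemma}

\begin{proof}
Let $b_i:=b_0(U_i)$, and let $\Phi_{<i}$ be the product of the first $i$ factors of $\Phi$. The expressions $\Phi_{<i}\,(t-x_i)^{b_i-1}$ go from $1/(t-x_0)$ at $i=0$ to $\Phi$ at $i=L$. Taking successive differences,
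\[
\Phi-\frac1{t-x_0}=\sum_{i=1}^L(x_{i-1}-x_i)\cdot\Phi_{<i}\cdot\frac{(t-x_i)^{b_i-1}-(t-x_{i-1})^{b_i-1}}{x_{i-1}-x_i}.
\]
We evaluate this on $\widetilde B_\tau$, or on the space of multi-scale $k$-differentials \cite[Theorem 1.1 and Proposition 1.3]{CMZ2}. The first factor turns the right-hand side into a sum over boundary divisors $D$ with two levels.

Suppose that the top level of $D$ has $\beta$ connected components $Y$. On $D$, the second factor is $\prod_Y\Phi_Y$, where $\Phi_Y$ is the series $\Phi$ of $Y$. The third is a polynomial of degree at most $\beta-2$ in divisor classes. Each $x_R$ is a level class of a single $Y$, or of the bottom level. So $f\prod_Y\Phi_Y$ is pulled back from the space of leading data in which each $Y$ is projectivized separately.

In both good models, the top vertices can be rescaled independently within $D$. Thus the fibers of $D$ over this space have dimension at least $\beta-1$, and the push-forward vanishes.
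\end{proof}

The advantage of $\Phi$ is that it is defined on a coarser model. Following \cite{CD}, a \emph{tube} of $\alpha$ is a connected component of a set $\{\alpha\geq c\}$ of stable vertices, in the stabilized graph. On the stable vertices one has
\[
\alpha=\min\alpha+\sum_Yl_Y\,\mathbf 1_Y\qquad\text{with }l_Y>0,
\]
where $Y$ runs over the proper tubes. Let $B$ be constructed like $\widetilde B_\tau$, but subdividing only according to the set of tubes. The cones are strictly convex because $\tau$ is linked. Then $B$ is proper over $\cJ_\tau$, and $\widetilde B_\tau\to B$ is a toroidal modification.

The class $x_\bot$ is defined on $B$. The variable of the lowest level of a tube $Y$ is $x(Y)=x_\bot+\sum_{Y'\supseteq Y}l_{Y'}$, and
\[
\Phi=\frac1{t-x_\bot}\prod_Y\frac{t-x(Y)+l_Y}{t-x(Y)},\qquad x_R=x_\bot+\sum_{Y\text{ meets }R}l_Y.
\]
Hence $\Theta$ comes from a series of operational classes on $B$. Let $Z\subset B$ be the preimage of the zero section. Then $\bm d!\,\mathsf V_\tau$ is the push-forward of $\Theta\cap0^![B]$, where $0^![B]\in A_{\mathrm{vd}}(Z)$.

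Let $Z_1\subset Z$ be the open locus where the stabilized curve is smooth and there are no proper tubes. It is proper over $Z^\circ_\tau$.

If $\tau=(g,\m)$ is exceptional, let $Z^{\rm ab}$ be the space $Z$ for $k=1$ and $\m/k$. Otherwise let $Z^{\rm ab}=\varnothing$. Replacing $\alpha$ by $k\alpha$ identifies the stack $\mathrm{Div}$ for $k=1$ with the open part of $\mathrm{Div}$ where all slopes are divisible by $k$. The two maps to the Jacobian differ by multiplication by $k$, which is \'etale. So $Z^{\rm ab}$ is open in $Z$, and it is closed because it is proper. The two classes $0^![B]$ agree on it, and the variables $x_i$ differ by the factor $k$.

\subsection{A set-theoretic study}
We use two facts about a stratum of $k$-differentials on connected curves of genus $g$, with $\nu$ marked points that include all zeros and poles.
\begin{itemize}
\item[(S1)] With the scheme structure defined by the Jacobian, it is smooth. Before projectivization, its dimension is $2g-2+\nu+\varepsilon$, where $\varepsilon=1$ at $k$-th powers of holomorphic differentials, and $\varepsilon=0$ elsewhere \cite[Proposition 1.2]{Sch}.
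\item[(S2)] The residues of local $k$-th roots at the poles of order divisible by $k$ are linear functions of period coordinates. The only linear relation among them is the residue theorem, which is present exactly when the differential is a $k$-th power \cite[\S2]{BCGGM1}.
\end{itemize}

Let $S\subset Z$ be closed and irreducible, with $p$ proper tubes at its generic point. Choose a cone of $\widetilde B_\tau$ of full dimension in the corresponding cone of $B$. This gives a lift of $S$ to $\widetilde B_\tau$ that is generically finite and has $p+1$ levels. By the leading data of $S$ we mean those of such a lift.

The \emph{locus of a star} $\Delta$ is the part of $Z$ where the graph is $\Delta$, no vertex is contracted, the proper tubes are the outer vertices, and these carry $k$-th powers.

\begin{lemma}\label{lem:dim}
Let $S\subset Z\setminus(Z_1\cup Z^{\rm ab})$. Its leading data vary in a family of dimension at most $\mathrm{vd}$. If equality holds, then the generic point of $S$ lies in the locus of a star with $O\neq\varnothing$.
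\end{lemma}

\begin{proof}
Work on the stabilized curve at the generic point of $S$. Let $o_h$ be the order of the differential at a leg or half-edge $h$, as a section of $\omega_{\log}^{\otimes k}$. Let $\nu_v$ be the number of distinct other zeros on $v$, and put $\delta:=d-\sum_v\nu_v$. The number of auxiliary points contracted to a leg is $o_h-a_h$, and the number contracted to an edge is $o_h+o_{h'}$. The sum of all these numbers is at most $\delta$. Moreover, $\delta=0$ only if no vertex is contracted. By (S1), the leading data have dimension at most
\begin{equation}\label{eq:bound}
\sum_v(2g_v-2+n_v+\nu_v+\varepsilon_v)-(p+1)=\mathrm{vd}-\delta-p+\sum_v\varepsilon_v.
\end{equation}

Call $v$ \emph{bad} if $\varepsilon_v=1$ and $\{v\}$ is not a proper tube. At a bad vertex all $o_h\geq k$. Since we are outside $Z_1$, the vertex has either a negative leg, or an edge to a vertex that is not lower. In the first case $o_h-a_h\geq k+1$. In the second case, $\alpha$ starts along the edge with negative slope, so by convexity it ends with positive slope, and $o_h+o_{h'}\geq k+1$. An edge has two ends, so each bad vertex accounts for at least $(k+1)/2$ of $\delta$. This exceeds $1$ if $k\geq2$, and there are no bad vertices if $d=0$.

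It follows that \eqref{eq:bound} is at most $\mathrm{vd}$. Equality forces $\delta=0$, and forces the proper tubes to be exactly the single vertices with $\varepsilon_v=1$. These vertices have no auxiliary points, so they satisfy the conditions on outer vertices. The remaining vertices form the bottom level.

If the leading data have dimension $\mathrm{vd}$, they are also general in a product of strata. An edge inside the bottom level would impose that the $k$-residues at its two ends match. By (S2), this holds identically only for a loop at a vertex that carries a $k$-th power with no other pole. Since $\tau$ is linked, this vertex would be the whole graph, and $S$ would lie in $Z^{\rm ab}$. So there is no such edge, and the graph is a star. Finally, $O\neq\varnothing$ since we are outside $Z_1$.
\end{proof}

The bound \eqref{eq:bound} also applies to $Z^\circ_\tau$, with $p=0$, and every component of $Z^\circ_\tau$ has dimension at least $\mathrm{vd}$. If $\cR\neq\varnothing$, each vertex has a negative leg, so $\varepsilon_v=1$ accounts for at least $k+1$ of $\delta$. In this case $Z^\circ_\tau$ is generically the reduced stratum with exact orders and simple auxiliary zeros. If $\cR=\varnothing$, then at the generic point of a component
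\begin{equation}\label{eq:cases}
(\delta,\varepsilon)=(0,0),\quad(1,1),\quad\text{or}\quad(0,1).
\end{equation}
The first two cases have dimension $\mathrm{vd}$. The third lies in $Z^{\rm ab}$ and has dimension $\mathrm{vd}+1$.

\subsection{Computation of multiplicities}
For an outer vertex $v$, let $M_v$ be the least common multiple of the weights at $v$. The cone of a star is the product of one ray for each outer vertex. So $B$ is smooth along the locus of the star, with boundary coordinates $y_v$, and an edge $e$ at $v$ has smoothing parameter $s_e=c_e\,y_v^{M_v/w(e)}$ for a unit $c_e$.

As in \S\ref{ss:jac}, the scheme $Z\cap\{y_v=0\text{ for all }v\}$ is, along this locus, \'etale of degree $w(\Delta)/\prod_vM_v$ over a product of marked strata, up to $\Aut\Delta$. The product has one projectivized factor for $\Delta^\bot$ and one for each outer vertex. By (S1), it is smooth of dimension $\mathrm{vd}$. For connected $\Delta^\bot$, the next multiplicity is due to Holmes and Schmitt \cite{HS}.

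\begin{lemma}\label{lem:mult}
Let $S$ be a component of the locus of a star, not contained in $Z^{\rm ab}$. Its closure is a component of $Z$, along which $Z$ has length $\prod_{v\in O}(M_v/k)$.
\end{lemma}

\begin{proof}
Work at a general point of $S$. We first show that $y_v^{M_v/k}=0$ on $Z$. It suffices to check this on each Artinian quotient of the local ring.

Over such a quotient, the $k$-th root of the differential extends along the smooth part of the component $v$. At a node $zz'=s_e$ of weight $w$, with $z$ on $v$, this root has the form
\[
G(z,z')\,z^{w/k}\,\frac{dz}z,\qquad\text{with }G=\sum G_{ij}z^iz'^j\text{ a unit}.
\]
Substituting $z'=s_e/z$, its residue is $s_e^{w/k}\big(G_{0,w/k}+O(s_e)\big)$. The residue theorem on $v$ therefore gives
\[
y_v^{M_v/k}\cdot R_v=0,
\]
where the restriction of $R_v$ to $S$ is, up to sign, a sum of residues of local $k$-th roots of the bottom differential, one for each edge at $v$.

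Suppose that $R_v$ vanishes on $S$. By (S2), each neighbor of $v$ carries a $k$-th power, all its poles are at edges to $v$, and the local roots at these poles come from one global root. Since $\tau$ is linked, $v$ and its neighbors form the whole graph. The roots then glue, and $S\subset Z^{\rm ab}$, a contradiction. So $R_v$ is a unit. Thus $S$ gives a component of $Z$, of length at most $\prod_v(M_v/k)$.

For the opposite inequality, work over the product of a small open subset of $S$ with $\operatorname{Spec}\mathbb C[y_v]_v/(y_v^{M_v/k})_v$. At each node, choose coordinates in which the two differentials are
\[
z^w\Big(\frac{dz}z\Big)^k\qquad\text{and}\qquad H(z')\,z'^{-w}\Big(-\frac{dz'}{z'}\Big)^k,\qquad\text{with }H\equiv1\bmod z'^{\,w/k},
\]
as in \cite[\S3]{BCGGM1}. Plumb by $zz'=c_e\,y_v^{M_v/w}$, with the smoothing directions $c_e$ given by the point of $S$. Where $z$ is invertible, $z'^{\,w/k}=0$, so $H(z')=1$. Hence $H(z')$ times the standard local generator of $\cL'(\alpha)$ agrees with the given differentials on both sides of the node. This trivializes $\cL'(\alpha)$, so the plumbed family lies in $Z$.
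\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
We may assume that all $d_v\geq0$. Choose a cycle on $Z$ representing $0^![B]$, and apply (P) to each of its components.

The part meeting $Z_1$ pushes forward to $\bm d!\cdot0^![W_\tau]=\bm d!\,[Z^\circ_\tau]$. This is an equality of cycles, because $Z^\circ_\tau$ has pure dimension $\mathrm{vd}$. So this part contributes $\mathsf A_\tau$ to $\mathsf V_\tau$, which is the term with $O=\varnothing$.

By Lemma \ref{lem:dim}, the only other components that contribute are those of the loci of stars. Since $B$ is smooth there, their coefficients are the lengths in Lemma \ref{lem:mult}. Multiplying by the degree over the product of strata gives $w(\Delta)/(k^{|O|}\,|\Aut\Delta|)$.

It remains to restrict $\Theta$. Consider a set of upper levels containing all outer vertices. An outer vertex is a connected component of this set until the highest level of its block $R$ is included. From then on, it only serves to connect the legs of $R$. Hence $\Theta$ restricts to $\Theta_{\Delta^\bot}\prod_{v\in O}\Phi_v$. The first factor gives $\mathsf A_{\Delta^\bot}$. The $k$-th power map multiplies $\eta$ by $k$, so by Lemma \ref{lem:Phi} and \eqref{eq:P}, the factor $\Phi_v$ gives $\sum_jk^j\mathsf P_{g_v,\m_v}(j)\,t^{-j-1}$. The total is $\Delta(\mathsf A)$.
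\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:1}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\tau=(g,\m)$. For the moment, we also allow $k=1$ with $d=0$. Consider
\[
\mathsf T^k(t):=\sum_\Delta(-1)^{|O|}\,\Delta(\mathsf V).
\]
By Lemma \ref{lem:Phi} and Theorem \ref{thm:solve},
\[
\mathsf V_{\Delta^\bot}=\sum_{O'\subseteq O}(-1)^{|O'|}\,t^{|O\setminus O'|}\;\mathsf S_{\Delta^\bot}\Big(\prod_{v\in O'}x_{R(v)}\Big),
\]
where $R(v)$ is the block of $v$, and $\mathsf S$ is taken in the Jacobian case. A star together with a weighted graph of type $\Delta^\bot$ is the same as a weighted graph with outer vertices. The conditions $\sigma_0>0$ and $\sigma_i\leq0$ are those defining $c_{\Gamma,O,\jj}$, and the total power of $t$ is $t^{-q(V)}$. Hence
\[
\mathsf T^k(t)=\sum_{u\geq0}\mathsf T^k_{g,\m}(u)\,t^{-u-1}.
\]

If $O\neq\varnothing$, the type $\Delta^\bot$ is not exceptional, and we may substitute Theorem \ref{thm:star} for $\mathsf V_{\Delta^\bot}$. A star of type $\tau$, together with a star of type $\Delta^\bot$, is the same as a star of type $\tau$ with a chosen subset of its outer vertices. The signs of the non-empty subsets add up to $-1$. Therefore
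\begin{equation}\label{eq:T}
\mathsf T^k(t)=\mathsf V_\tau-\sum_{\Delta:\ O\neq\varnothing}\Delta(\mathsf A).
\end{equation}

Now let $k\geq2$. If $\m$ is not exceptional, \eqref{eq:T} equals $\mathsf A_\tau$ by Theorem \ref{thm:star}.

If $\m$ is exceptional, split both terms of \eqref{eq:T} into their parts on $Z\setminus Z^{\rm ab}$ and on $Z^{\rm ab}$. For this, regard $\Delta(\mathsf A)$ as the contribution of the locus of $\Delta$ with multiplicity $\prod_v(M_v/k)$. The proof of Theorem \ref{thm:star} applies to $Z\setminus Z^{\rm ab}$ and gives $\mathsf A_\tau$. On $Z^{\rm ab}$, the virtual class, the loci of stars, and the numbers $M_v/k$ are those for $k=1$ and $\m/k$. The variables $x_i$ are multiplied by $k$, and $\Phi$ is homogeneous of degree $-1$ in $t$ and the $x_i$. So this part is $k^{-1}\mathsf T^1(t/k)$, computed for $\m/k$. Thus
\[
\mathsf A_\tau=\sum_{u\geq0}\Big(\mathsf T^k_{g,\m}(u)-k^u\,\mathsf T^1_{g,\m/k}(u)\Big)\,t^{-u-1}.
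\]

In either case, each component of $Z^\circ_\tau=\HH^k_{g,\m}$ is generically a component of a stratum. Lemma \ref{lem:Phi}, \eqref{eq:segre} and \eqref{eq:dual} now give the formula.

It remains to find the multiplicities, using \eqref{eq:cases}. A component with $\delta=0$ is generically reduced, by (S1). If $\delta=\varepsilon=1$, the general differential is a $k$-th power, so it has no simple zeros. Then either $d=1$ and the auxiliary zero lies at some $P_i$, or $k=d=2$ and the two auxiliary zeros coincide away from the marked points.

In both cases, the preimage in $Z$ of the generic point has a single edge, of weight $w=m_i+1+k$ or $w=4$ respectively. It leads to a contracted three-pointed rational vertex, whose differential is not a $k$-th power. The proof of Lemma \ref{lem:mult} applies without change and gives length $w/k$. Dividing by $d!$ gives the multiplicities $1+(m_i+1)/k$ and $1$.
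\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
By \eqref{eq:P}, we must evaluate $c_{\Gamma,\jj}$ when $q(V)=0$. Let $\mathcal C\subset\mathbb R^V/\mathbb R$ be the open cone of functions that strictly decrease along the edges. It is the disjoint union, over the level functions, of the open simplicial cones spanned by $\mathbf 1_{U_1},\dots,\mathbf 1_{U_L}$.

For small $\epsilon>0$, let $F$ be the function that is linear on these cones, with
\[
F(\mathbf 1_U)=q(U)+(1-\epsilon)\,b_0(U).
\]
This value is non-zero, and it is positive exactly when $q(V\setminus U)<b_0(U)$. The intersection of one of the open cones with $\{F\geq0\}$ has compactly supported Euler characteristic $(-1)^L$ if $F$ is positive on all its generators, and $0$ otherwise. Thus
\[
c_{\Gamma,\jj}=\chi_c\big(\mathcal C\cap\{F\geq0\}\big).
\]

Since $F(\mathbf 1_U)$ is additive over the connected components of $U$, the function $F$ is linear on the coarser simplicial cones spanned by the indicator functions of tubes. So this Euler characteristic depends only on the signs of $F(\mathbf 1_Y)$ for the connected proper upper sets $Y$. These signs are the same for the linear function
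\[
F'(\alpha):=\sum_vq(v)\,\alpha(v)+\epsilon\sum_{v\to v'}\big(\alpha(v)-\alpha(v')\big).
\]
Hence $c_{\Gamma,\jj}=\chi_c(\mathcal C\cap\{F'\geq0\})$. This is $(-1)^{|V|-1}$ if $F'\geq0$ on $\mathcal C$, and $0$ otherwise. Finally, $F'\geq0$ on $\mathcal C$ if and only if $q(U)\geq0$ for all upper sets $U$.
\end{proof}

\section{Examples}\label{sec:ex}

We expand the formulas in some small cases and compare them with known results.

\subsection{Two simple zeros}
Let $k=1$, $g\geq2$ and $\m=(1,1)$. Let $\delta_0$ and $\delta_1$ be the divisors of curves with both marked points on a rational tail and on an elliptic tail, respectively. The graphs that contribute to $\mathsf F^1_{g,\m}$ are the following.
\begin{itemize}
\item The graph with one vertex gives $(\psi_1-\eta)(\psi_2-\eta)$.
\item A rational tail, with weight $1$ or $2$, gives $\eta\,\delta_0-2(\psi_\bullet-\eta)\,\delta_0$. Here $\psi_\bullet$ is the cotangent class at the node on the genus $g$ side.
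\item An elliptic tail, with weight $1$, gives $-(\lambda'-\eta)\,\delta_1$, where $\lambda'$ is the Hodge class of the tail.
\item A rational bridge carrying both points, below two vertices of positive genus and with weights $1$, has coefficient $-1$. Here $q(\Lambda_1)=1<2=b_0(U_1)$.
\end{itemize}
Writing $\psi_i=\omega_i+\delta_0$, the first two items add up to $(\omega_1-\eta)(\omega_2-\eta)-(\psi_\bullet-\eta)\,\delta_0$. This is the cycle $\mathsf F^1_{g,2}$ of \cite{GT}. The last two items are the correction terms found in \cite{Sau} and \cite[Appendix A]{GT}.

\subsection{A double zero in genus two}
On $\Mb_{2,1}$, let $\delta_1$ be the divisor of curves with an unmarked elliptic tail, and let $\delta_1^\lambda$ be this divisor decorated by the Hodge class of that tail. Let $\gamma$ and $\gamma'$ be the push-forwards of $1$ under the gluing maps that attach a marked rational bridge to two elliptic curves, and twice to one elliptic curve, respectively. Definition \ref{def:1} gives
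\begin{align*}
\mathsf P_{2,(2)}(0)&=3\psi-\lambda_1-\delta_1,\\
\mathsf P_{2,(2)}(1)&=2\psi^2-3\lambda_1\psi+\lambda_2+\delta_1^\lambda-\tfrac12\gamma.
\end{align*}
The first line is the class of the Weierstrass divisor.

\subsection{A triple zero of a quadratic differential}
Let $k=g=2$ and $\m=(3)$. No quadratic differential has zeros of orders $(3,1)$. So the incidence locus consists of squares with a zero of order $4$, and it has multiplicity $3$. Theorem \ref{thm:2} predicts $\mathsf T^2_{2,(3)}(u)=3\cdot2^u\,\mathsf P_{2,(2)}(u)$. Using $c(\E^2)=c(\operatorname{Sym}^2\E^1)/(1-\delta_1)$, Definition \ref{def:2} gives
\[
\mathsf T^2_{2,(3)}(0)=(9\psi-3\lambda_1-\delta_1)-\delta_1-\delta_1,
\]
as predicted. The last term comes from an outer vertex. In the next degree,
\[
\mathsf T^2_{2,(3)}(1)=26\psi^2-27\lambda_1\psi-9\psi\delta_1+10\lambda_2+3\lambda_1\delta_1+4\delta_1^\lambda-2\gamma-\tfrac12\gamma'.
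\]
The difference $\mathsf T^2_{2,(3)}(1)-6\,\mathsf P_{2,(2)}(1)$ pushes forward to $10\lambda_1-\delta_{\rm irr}-2\delta_1$ on $\Mb_2$, which vanishes by Mumford's relation.

\end{document}
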